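\documentclass[12pt,reqno,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainthmi}{Theorem I}
\newtheorem*{mainthmiia}{Theorem II A}
\newtheorem*{mainthmiib}{Theorem II B}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\W}{\mathcal{W}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ch}{ch}

\title[Completely pointed modules in Kac--Moody type]{Irreducible completely pointed modules of quantum groups of Kac--Moody type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine all non-integrable irreducible completely pointed modules of the quantum group of an indecomposable symmetrizable Kac--Moody algebra, in any characteristic and for any $q$ that is not a root of unity. They exist for seven series only, and each comes from a quantized Weyl algebra. This extends the theorem of Futorny, Hartwig and Wilson for $\mathfrak{sl}_{n+1}$. We also prove that no other type has a non-integrable irreducible module with bounded weight multiplicities, and that in indefinite type every irreducible module with bounded multiplicities is one-dimensional.
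\end{abstract}
\maketitle

\section*{Introduction}
Let $U=U_q(\g)$ be the quantum group of an indecomposable symmetrizable Kac--Moody algebra $\g$. The ground field is quadratically closed, of any characteristic, and $q$ is not a root of unity. A weight module is \emph{bounded} if its weight multiplicities are bounded, and \emph{completely pointed} if they are at most one. Benkart, Britten and Lemire (\cite{BBL}) classified the infinite-dimensional irreducible completely pointed modules of finite-dimensional simple Lie algebras. Futorny, Hartwig and Wilson (\cite{FHW}) did the same for $U_q(\mathfrak{sl}_{n+1})$ in characteristic zero, and showed that all of them come from a quantized Weyl algebra. In this paper we treat every $\g$. We replace ``infinite-dimensional'' by ``non-integrable'', which is the same condition in finite type.

The closest results since \cite{FHW} are the following. For transcendental $q\in\mathbb{C}$, Pedersen (\cite{P}) classified the irreducible torsion free modules with finite multiplicities in types $A$ and $C$. Chen, Gao, Liu and Wang (\cite{CGLW}) constructed completely pointed modules in types $A$, $B$ and $C$. Futorny and Liu (\cite[Theorem 6.1]{FL}) proved that these are exactly the finite types having cuspidal modules. In affine type, Liu (\cite{Li}) showed that a certain system of equations in Laurent polynomials is solvable for four series only, and built completely pointed modules from the solutions. As far as we know, it had not been proved that the known modules exhaust the non-integrable completely pointed ones in type $B$ or in affine type, and indefinite type had not been treated.

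We say that $\g$ is of \emph{oscillator type} if its type is one of
\[
A_n,\quad B_n,\quad C_n,\quad A_n^{(1)},\quad C_n^{(1)},\quad A_{2n}^{(2)},\quad D_{n+1}^{(2)}.
\]
Our first theorem allows any bound on the multiplicities.

\begin{mainthmi}
Let $V$ be an irreducible bounded weight module of $U_q(\g)$. If $V$ is not integrable, then $\g$ is of oscillator type. If $\g$ is of indefinite type, then $\dim V=1$.
\end{mainthmi}

In oscillator type there is a homomorphism $\pi$ from $U$ to a quantized Weyl algebra $\mathcal{A}_N^p$ of rank $N$, where $p$ is $q$ or $q^2$. These maps go back to Hayashi (\cite{Ha}) and to Kuniba and Okado (\cite{KO}). In Section 3 we use $\pi$ to define modules $V(\mu,\eta)$, where $\mu$ is an $N$-tuple of nonzero scalars and $\eta$ is a choice of signs. They are subquotients of modules of the kind built in \cite{CGLW,Li}.

\begin{mainthmiia}
The module $V(\mu,\eta)$ is completely pointed, and it is irreducible provided some $E_i$ acts nontrivially. It is integrable if and only if the type is $A_n$ or $A_n^{(1)}$ and the $\mu_k$ all lie in $\pm q^{\Z_{\geq0}}$ or all lie in $\pm q^{\Z_{<0}}$. If no $\mu_k$ lies in $\pm p^{\Z}$, it is torsion free.
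\end{mainthmiia}

Our main result is the converse.

\begin{mainthmiib}
Let $V$ be a non-integrable irreducible completely pointed $U_q(\g)$-module. Then $\g$ is of oscillator type and, up to a shift of grading, $V\cong V(\mu,\eta)$ for some $\mu,\eta$. Moreover, there is a constant $c(\g)$ such that the same holds for integrable $V$ whenever some $K_i$ has more than $c(\g)$ eigenvalues on $V$.
\end{mainthmiib}

Corollary \ref{cor:iso} lists the isomorphisms between the non-integrable $V(\mu,\eta)$, and Corollary \ref{cor:ungraded} gives the classification for quantum affine algebras without derivation. Theorems I and II A show that $U$ has an irreducible torsion free module with finite multiplicities exactly when $\g$ is of oscillator type. This extends the existence theorem of \cite{FL} to all symmetrizable $\g$. We do not list the integrable modules of finite or affine type that fall below the bound $c(\g)$.

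The proof is different from that of \cite{FHW}. A counting argument finds large cubes of weights on which all $E_i$ and $F_i$ are injective. On such a cube, the determinants of the operators $F_iE_i$ are Laurent polynomials. They satisfy the consistency equation of Mazorchuk and Turowska (\cite{MT}), and in multiplicity one they solve essentially the system of \cite{Li}. We study this equation one orbit of prime factors at a time, as Hartwig and Rosso (\cite{HR}) did over polynomial rings, and read off the Dynkin diagram from the Newton polytopes. Finally, we show that one large cube determines a completely pointed module.

\section{Preliminaries}
Let $\F$ be a field in which every quadratic polynomial has a root, and let $q\in\F^\times$ have infinite order. Let $(a_{ij})_{i,j\in I}$ be the Cartan matrix of $\g$, and choose coprime positive integers $d_i$ with $d_ia_{ij}=d_ja_{ji}$. The root lattice $Q=\bigoplus_i\Z\alpha_i$ carries the form $(\alpha_i,\alpha_j)=d_ia_{ij}$. The Weyl group $\W$ acts on $Q^*=\operatorname{Hom}(Q,\Z)$ by
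\[
(s_ih)(\alpha_j)=h(\alpha_j)-a_{ij}h(\alpha_i).
\]
Put $q_i=q^{d_i}$ and $\langle z\rangle=z-z^{-1}$. The algebra $U$ has generators $E_i,F_i,K_i^{\pm1}$, where the $K_i$ commute and
\[
K_iE_jK_i^{-1}=q^{(\alpha_i,\alpha_j)}E_j,\quad K_iF_jK_i^{-1}=q^{-(\alpha_i,\alpha_j)}F_j,\quad [E_i,F_j]=\delta_{ij}\frac{\langle K_i\rangle}{\langle q_i\rangle}.
\]
The remaining relations are the Serre relations. For $i\neq j$ put $m=1-a_{ji}$ and
\begin{equation}\label{eq:P}
P_{ji}(z)=\prod_{r\in\{a_{ji},\,a_{ji}+2,\,\dots,\,-a_{ji}\}}(1-q_j^rz)=\sum_{s=0}^mc_sz^s.
\end{equation}
By the $q$-binomial theorem, the Serre relations are $\sum_sc_sE_j^{m-s}E_iE_j^s=0$ and the same with $F$ in place of $E$.

Set $\tau_i=-\langle q_i\rangle^2F_iE_i$. The Casimir element
\begin{equation}\label{eq:casimir}
\Omega_i=q_iK_i+q_i^{-1}K_i^{-1}-\tau_i=q_i^{-1}K_i+q_iK_i^{-1}+\langle q_i\rangle^2E_iF_i
\end{equation}
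is central in the subalgebra $U_i$ generated by $E_i,F_i,K_i^{\pm1}$. For $i\neq j$ we have
\begin{equation}\label{eq:square}
E_j(F_iE_i)F_j=F_i(E_jF_j)E_i.
\end{equation}

The algebra $U=\bigoplus_\gamma U_\gamma$ is $Q$-graded. By a \emph{weight module} we mean a graded module $V=\bigoplus_{\gamma\in Q}V_\gamma$ such that $K_i$ acts on $V_\gamma$ by $\lambda_iq^{(\alpha_i,\gamma)}$, for some $\lambda\in(\F^\times)^I$. Submodules and isomorphisms are graded. These are the usual weight modules with weights in one coset of $Q$. When the Cartan matrix is singular, the grading records the action of the derivations. We put $\supp V=\{\gamma\mid V_\gamma\neq0\}$. We call $V$ \emph{integrable} if all $E_i,F_i$ act locally nilpotently, and \emph{torsion free} if they all act injectively. A torsion free module has constant multiplicities.

An \emph{$i$-line} is a set $\gamma+\Z\alpha_i$, and an \emph{$i$-segment} is a set of consecutive points of an $i$-line. A point $\gamma$ is \emph{$i$-singular} if $E_i$ or $F_i$ has a nonzero kernel on $V_\gamma$.

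\begin{lemma}\label{lem:recurrence}
Let $i\neq j$. Suppose that along a $j$-segment $E_j$ maps each weight space bijectively to the next, and use it to identify these spaces. Then the restrictions $X_k$ of $\tau_i$ to $V_{\gamma+k\alpha_j}$ satisfy, on this segment, the linear recurrence with characteristic polynomial $P_{ji}$.
\end{lemma}
\begin{proof}
Multiply the Serre relation on the left by $F_i$, which commutes with $E_j$. This gives $\sum_sc_sE_j^{m-s}\tau_iE_j^s=0$, that is, $\sum_sc_sX_{k+s}=0$.
\end{proof}

\begin{lemma}\label{lem:lines}
Let $V$ be a weight module with multiplicities at most $d$.
\begin{enumerate}
\item An $i$-line contains at most $8d$ points that are $i$-singular.
\item Let $\gamma\in\supp V$, and suppose that the eigenvalue of $K_i$ on $V_\gamma$ is not in $\{\pm q_i^s\mid |s|<m\}$. Then $\gamma$ is an end of an $i$-segment of $m+1$ points in $\supp V$.
\item If $V$ is not integrable, it has a non-integrable irreducible subquotient.
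\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $E_iv=0$ with $0\neq v\in V_\gamma$, then $v$ is an eigenvector of $\Omega_i$. By \eqref{eq:casimir}, a given eigenvalue arises in this way from at most two points of the line. Take finitely many such $v$ with distinct eigenvalues. The infinite-dimensional modules $U_iv$ have a common weight. So do the finite-dimensional ones, namely the unique point of the line where $K_i$ acts by $\pm1$ or $\pm q_i$. Hence there are at most $2d$ eigenvalues and at most $4d$ points. The same holds for $F_i$.

(2) Otherwise the maximal segment of $\supp V$ through $\gamma$ runs from $\gamma-b\alpha_i$ to $\gamma+a\alpha_i$ with $0\leq a,b<m$. It carries a finite-dimensional $U_i$-module, so the eigenvalues of $K_i$ at its ends are inverse to each other. Thus $K_i$ acts on $V_\gamma$ by $\pm q_i^{b-a}$, a contradiction.

(3) Say $F_i^kV_\gamma\neq0$ for all $k$. By (1), for large $k$ no point $\gamma-l\alpha_i$ with $l\geq k$ is $i$-singular. Then every $E_i^mF_i^m$ is bijective on $V_{\gamma-k\alpha_i}$, hence on the same weight space of every subquotient. Take $0\neq v\in V_{\gamma-k\alpha_i}$ and an irreducible quotient of $Uv$.
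\end{proof}

For $h\in Q^*$ let $q^h$ be the function $\gamma\mapsto q^{h(\gamma)}$ on $Q$. These functions are linearly independent, and their span $R$ is a Laurent polynomial ring. The \emph{exponents} of $f\in R$ are those $h$ for which $q^h$ occurs in $f$, and the \emph{Newton polytope} of $f$ is their convex hull. The Newton polytope of a product is the Minkowski sum of those of the factors. The \emph{$i$-heights} of $f$ are the values of its exponents on $\alpha_i$. Let $R_i$ be the span of the $q^h$ with $h(\alpha_i)=0$. Define $(\sigma_if)(\gamma)=f(\gamma+\alpha_i)$, and write $f\sim g$ if $f$ and $g$ differ by a unit of $R$. On a weight module, $q_iK_i$ acts through the function
\[
u_i=q_i\lambda_i\,q^{(\alpha_i,\,\cdot\,)}\in R.
\]

\section{Classification of the types admitting bounded modules}

\subsection{Regular cubes}
For $J\subseteq I$, the \emph{$J$-cube} with center $\gamma$ and radius $r$ is the set of points $\gamma+\sum_{j\in J}m_j\alpha_j$ with $|m_j|\leq r$. We call it \emph{regular} if its center is in $\supp V$ and it contains no $j$-singular point for any $j\in J$. The multiplicity is constant and nonzero on a regular $J$-cube. A \emph{cube} means an $I$-cube.

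\begin{proposition}\label{prop:cubes}
Given $d$ and $r$, there is a constant $c=c(\g,d,r)$ with the following property. If a weight module $V$ has multiplicities at most $d$ and some $K_i$ has more than $c$ eigenvalues on $V$, then $V$ has a regular cube of radius $r$.
\end{proposition}
\begin{proof}
Fix $\theta>0$ and $r'$, and suppose that a $J$-cube of radius $L$ contains at least $\theta L^{|J|}$ points of $\supp V$. By Lemma \ref{lem:lines}(1), the concentric $J$-cube of radius $L+r'$ contains at most $8d|J|(2L+2r'+1)^{|J|-1}$ points that are $j$-singular for some $j\in J$. Each of them lies in $(2r'+1)^{|J|}$ different $J$-cubes of radius $r'$. So there is a regular $J$-cube of radius $r'$, once $L$ is large in terms of $\theta,r',d$ and $|J|$.

If $K_i$ has more than $4L$ eigenvalues, Lemma \ref{lem:lines}(2) gives an $i$-segment of $L+1$ points in $\supp V$. Hence, for $c$ large, there is a regular $\{i\}$-cube of any prescribed radius.

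Now suppose we have a regular $J$-cube of radius $L$, with $\varnothing\neq J\neq I$. Choose adjacent nodes $j\in J$ and $k\notin J$, and put $m=\lfloor L/4\rfloor$. On each $j$-line of the $J$-cube, $K_k$ takes $2L+1$ distinct values. At most $L$ of them have the form $\pm q_k^s$ with $|s|<m$. So at least half the points of the $J$-cube are ends of $k$-segments of $m+1$ points in $\supp V$. These segments are disjoint. Thus a $(J\cup\{k\})$-cube of radius $L$ contains at least $L^{|J|+1}/8$ points of $\supp V$. For $L$ large, the first paragraph gives a regular $(J\cup\{k\})$-cube of any prescribed radius. The result follows by induction on $|J|$.
\end{proof}

A \emph{solution of degree $e\geq1$}, for a given $\lambda$, is a family $(t_i)_{i\in I}$ in $R$ with two properties. First, $t_i$ is a monic polynomial of degree $e$ in $u_i+u_i^{-1}$ with coefficients in $R_i$. Second,
\begin{equation}\label{eq:MT}
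t_it_j=\sigma_j(t_i)\,\sigma_i(t_j)\qquad(i\neq j).
\end{equation}

\begin{proposition}\label{prop:det}
There is $r_0=r_0(\g,d)$ with the following property. For every regular cube of radius $r\geq r_0$ and multiplicity $e\leq d$, there is a solution $(t_i)$ of degree $e$ such that $t_i(\gamma)=\det(\tau_i|V_\gamma)$ for all $\gamma$ in the cube.
\end{proposition}
\begin{proof}
Fix $i$, and let $b(\gamma)$ be a coefficient of the characteristic polynomial of $\Omega_i$ on $V_\gamma$. It is constant along the $i$-lines of the cube, because $\Omega_i$ commutes with $E_i$.

Consider a $j$-line of the cube with $j\neq i$. The roots of $P_{ji}$ are simple. By Lemma \ref{lem:recurrence}, the matrix entries of $\tau_i$ on $V_{\gamma+k\alpha_j}$ are therefore linear combinations of the functions $k\mapsto q^{sk}$ with $|s|\leq|(\alpha_i,\alpha_j)|$. The same is true of $K_i^{\pm1}$, hence of $\Omega_i$. So along this line $b$ is a combination of the $q^{sk}$ with $|s|\leq d|(\alpha_i,\alpha_j)|$.

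If a function on a product of finite sets lies in a prescribed space in each variable separately, then it lies in the tensor product of these spaces. Hence $b$ is the restriction of an element of $R_i$ whose exponents are bounded in terms of $\g$ and $d$. Evaluating the characteristic polynomial at $u_i+u_i^{-1}$ gives $t_i$ of the required form.

Take the determinant of \eqref{eq:square} on $V_{\gamma+\alpha_j}$. This gives \eqref{eq:MT} at every point $\gamma$ of the concentric cube of radius $r-1$. The exponents of both sides are bounded independently of $r$, so \eqref{eq:MT} holds in $R$ when $r$ is large.
\end{proof}

\subsection{Solutions of the consistency equation}
Let $h\in Q^*$ be primitive. A prime of $R$ has \emph{direction} $h$ if its Newton polytope is a segment parallel to $h$. Up to a unit, it is then a polynomial in $q^h$. The \emph{$h$-part} of $f\in R$ is the product of its prime factors with direction $h$, counted with multiplicity. For a solution $(t_i)$, let $H=-H$ be the finite set of directions of prime factors of the $t_i$, and put $H_i=\{h\in H\mid h(\alpha_i)\neq0\}$.

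\begin{lemma}\label{lem:factors}
Let $(t_i)$ be a solution.
\begin{enumerate}
\item Every prime factor of $t_i$ has a direction, and the set of these directions is $H_i$.
\item For $h\in H$, at most one $h(\alpha_i)$ is positive and at most one is negative.
\item If $h(\alpha_i)\neq0$, the $h$-part of $t_i$ determines the $h$-parts of all $t_j$ up to units.
\item Each $H_i$ is nonempty, and $H$ is stable under $\W$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $f$ be a prime of $R$. Translation by $\beta\in Q$ fixes the ideal $(f)$ if and only if all exponents of $f$ take the same value on $\beta$. So the quotient $G$ of $Q$ by the stabilizer of $(f)$ is a free abelian group. Its rank is the dimension of the Newton polytope of $f$, which is at least one. Write $G$ multiplicatively, let $g_i$ be the image of $\alpha_i$, and put
\[
D_i=\sum_{g\in G}\operatorname{ord}_{g(f)}(t_i)\,g\in\Z[G].
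\]
In the domain $\Z[G]$, equation \eqref{eq:MT} gives
\begin{equation}\label{eq:div}
(g_j-1)D_i+(g_i-1)D_j=0\qquad(i\neq j).
\end{equation}
This proves (3).

Suppose $f$ divides some member of the solution, and let $J=\{j\mid g_j\neq1\}\neq\varnothing$. By \eqref{eq:div}, $D_i=0$ for $i\notin J$, and any two of the fractions $D_j/(g_j-1)$ with $j\in J$ have sum zero. These fractions are not all zero. Hence none is zero, and $|J|\leq2$.

If $|J|=1$, then $G$ has rank one. If $J=\{i,j\}$, apply the map $\sum n_gg\mapsto\prod g^{n_g}$ to \eqref{eq:div}. We get $g_j^{|D_i|}g_i^{|D_j|}=1$, where $|D_i|>0$ is the sum of the coefficients of $D_i$. Again $G$ has rank one. So $f$ has a direction $h$, and $J=\{j\mid h(\alpha_j)\neq0\}$. When $J=\{i,j\}$, we also have $|D_i|h(\alpha_j)+|D_j|h(\alpha_i)=0$. This proves (1) and (2).

Since $t_i$ is not a unit, $H_i\neq\varnothing$. Write $t_i=b_0+\sum_{s>0}b_s(u_i^s+u_i^{-s})$ with $b_s\in R_i$. The reflection $s_i$ fixes the exponents of the $b_s$ and negates the exponent of $u_i$. So it preserves the Newton polytope of $t_i$. By (1), this polytope is a Minkowski sum of segments, and its set of edge directions is $H_i$. Hence $s_iH_i=H_i$. Finally, $s_i$ fixes each element of $H\setminus H_i$.
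\end{proof}

For each oscillator type we define a linear map $Q\to\Z^N=\bigoplus_k\Z\varepsilon_k$, written $\gamma\mapsto\bar\gamma=\sum_k\ell_k(\gamma)\varepsilon_k$. We set $\bar\alpha_i=\varepsilon_i-\varepsilon_{i+1}$ for $0<i<n$, and the remaining data are as follows.
\begin{equation}\label{eq:table}
\begin{array}{ll|cccc}
\text{type}&&N&\bar\alpha_0&\bar\alpha_n&p\\ \hline
A_n&n\geq1&n+1&&\varepsilon_n-\varepsilon_{n+1}&q\\
B_n&n\geq2&n&&\varepsilon_n&q^2\\
C_n&n\geq2&n&&2\varepsilon_n&q\\
A_n^{(1)}&n\geq1&n+1&\varepsilon_{n+1}-\varepsilon_1&\varepsilon_n-\varepsilon_{n+1}&q\\
C_n^{(1)}&n\geq2&n&-2\varepsilon_1&2\varepsilon_n&q\\
A_{2n}^{(2)}&n\geq1&n&-2\varepsilon_1&\varepsilon_n&q^2\\
D_{n+1}^{(2)}&n\geq2&n&-\varepsilon_1&\varepsilon_n&q^2
\end{array}
\end{equation}
In every row $q^{(\beta,\gamma)}=p^{\bar\beta\cdot\bar\gamma}$, and $\{\pm\ell_1,\dots,\pm\ell_N\}=\pm\W\ell_1$. The algebra of type $B_2=C_2$ occurs in two rows, with opposite numberings, and we keep both.

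\begin{proposition}\label{prop:diagram}
If a solution exists, then $\g$ is of oscillator type or of type $G_2$. In oscillator type, $H=\{\pm\ell_1,\dots,\pm\ell_N\}$ for a row of \eqref{eq:table}, except that for $B_2=C_2$ the set $H$ may also be the union of the two such sets.
\end{proposition}
\begin{proof}
The case $|I|=1$ is clear. Let $I=\{i,j\}$. Then $s_is_j\neq1$ has determinant $1$ and trace $a_{ij}a_{ji}-2$ on $Q^*$. If $a_{ij}a_{ji}>4$, it has no nonzero finite orbit, so there is no solution. If $a_{ij}a_{ji}=4$, it is unipotent and its finite orbits lie on its fixed line, so $H=\{\pm\ell_1\}$. If $a_{ij}a_{ji}<4$, every $\W$-orbit has a dominant element. By Lemma \ref{lem:factors}(2), $H$ is then a union of orbits of fundamental coweights. This gives the assertion.

Let $|I|\geq3$, and take $h\in H$ with $h(\alpha_i)>0$. At a neighbor $j$ of $i$ we have either $h(\alpha_j)<0$, or $h(\alpha_j)=0$ and $(s_ih)(\alpha_j)>0$. By Lemma \ref{lem:factors}(2), each alternative occurs at most once. So the diagram is a path or a cycle.

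Suppose $i$ has two neighbors. Then both alternatives occur, say at $j$ and $j'$ respectively. Now $s_ih$ is negative at $\alpha_i$ and positive at $\alpha_{j'}$, so it vanishes at $\alpha_j$. Thus $h$ equals the functional $h^{ij}$ with value $1$ at $\alpha_i$, value $a_{ij}$ at $\alpha_j$, and value $0$ at the other simple roots. Since $s_ih^{ij}=-h^{ij'}$, we obtain
\[
H_i=\{\pm h^{ij},\pm h^{ij'}\}.
\]
Now let $j$ be either neighbor of $i$. If $j$ also has two neighbors, then $h^{ij}\in H_j$ forces $h^{ij}=-h^{ji}$, so $a_{ij}a_{ji}=1$. If $j$ is an end of the path, then $s_jh^{ij}$ has the values $1-a_{ij}a_{ji}$ and $-a_{ij}$ at $\alpha_i$ and $\alpha_j$. Either the first value is zero, or $s_jh^{ij}\in H_i$. In the latter case $s_jh^{ij}=-h^{ij}$ and $a_{ij}a_{ji}=2$.

So the diagram is a simply laced cycle, or a path whose two end edges are simple or double and whose other edges are simple. These are the oscillator types. In \eqref{eq:table} each $h^{ij}$ is some $\pm\ell_k$. If $h\in H$ vanishes at all nodes with two neighbors, then it is nonzero at an end node $j$, and $s_jh$ is nonzero at the neighbor of $j$. Hence $H=\pm\W\ell_1$.
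\end{proof}

\subsection{Modules of type $G_2$}
This type needs a separate argument. Its first step adapts the convexity argument of Fernando (\cite{Fe}) and the twisted localization of Mathieu (\cite{M}; see \cite{P} for the quantum version). Its second step is a form of the classical translation argument for characters, due to Jantzen and Joseph. We use Lusztig's automorphisms $T_w$ and the orthogonal PBW bases, which exist whenever $q$ is not a root of unity (\cite[Chapter 8]{J}).

\begin{proposition}\label{prop:G2}
In type $G_2$ every bounded weight module is integrable.
\end{proposition}
\begin{proof}
Suppose not. Extending scalars, we may assume that $\F$ is algebraically closed. By Lemma \ref{lem:lines}(3), there is a non-integrable irreducible bounded module $V$.

\emph{Step 1: we may take $V$ to be a highest weight module.}
Every generator $a$ of $U$ satisfies a relation $\sum_{s=0}^mc_sF_i^{m-s}aF_i^s=0$ in which $\sum c_sz^s$ has $m$ distinct roots in $q^\Z$. For $a=E_i$ the roots are $1,q_i^{\pm2}$, and for the other generators this is immediate from the defining relations. There are two consequences. The vectors killed by a power of $F_i$ form a submodule. If $F_i$ is bijective on $V$, then $F_i^{-k}aF_i^k$ is a Laurent polynomial in $q^k$ with operator coefficients.

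The first statement also holds for $E_i$, hence for each root vector $E_\beta=T_w(E_i)$, where $\beta=w\alpha_i$. So $E_\beta$ is injective or locally nilpotent on $V$. Let $\Phi(V)$ be the set of roots $\beta$ such that $\supp V$ contains infinitely many points of some ray $\gamma+\Z_{\geq0}\beta$. Lemma \ref{lem:lines}(1), applied to the twist of $V$ by $T_w$, shows that $\beta\in\Phi(V)$ if and only if $E_\beta$ is injective. In that case $\supp V+\beta\subseteq\supp V$. Hence $\Phi(V)$ contains every root in the convex cone that it spans.

Choose $V$ with $|\Phi(V)|$ minimal, and suppose $\Phi(V)$ contains two opposite roots. After twisting by some $T_w$ they are $\pm\alpha_i$, and $F_i$ is bijective. For $z\in\F^\times$, let each generator $a$ act by the Laurent polynomial above, with $z$ in place of $q^k$. The relations of $U$ hold for all $z\in q^\Z$, hence for all $z$. We obtain a weight module $V^z$ on the same graded space. In it $F_i$ and $\Omega_i$ act as before, and $K_j$ is multiplied by $z^{-(\alpha_i,\alpha_j)}$.

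By \eqref{eq:casimir} we can choose $z$ so that $\tau_i$, and hence $E_i$, has a kernel on $V^z$. The vectors killed by a power of $E_i$ form a nonzero submodule on which $F_i$ is injective. It has a non-integrable irreducible subquotient $V'$, and $\Phi(V')\subseteq\Phi(V)\setminus\{\alpha_i\}$. This contradicts minimality.

Therefore $\Phi(V)$ spans a pointed cone, and after a twist it consists of negative roots. By the PBW theorem, the subalgebra generated by the $E_i$ acts locally finitely. So $V$ has a highest weight vector, which we place in degree $0$.

\emph{Step 2: the character of $V$.}
Let $M$ be a bounded weight module with the same $\lambda$ as $V$, whose support is bounded above. Multiply Lusztig's quantum Casimir operator (\cite[6.1]{Lu}) on $M_\gamma$, where $\gamma=\sum m_i\alpha_i$, by
\[
G(\gamma)=q^{(\gamma,\gamma)}\prod_i(q_i\lambda_i)^{2m_i}.
\]
The resulting operator commutes with $U$. It acts by $G(\gamma)$ on any subquotient generated by a highest weight vector of degree $\gamma$. Choose a homomorphism $\log\colon\F^\times\to\mathbb{Q}$ with $\log q=1$, and define $\nu\in\mathbb{Q}\otimes Q$ by $(\nu,\alpha_i)=\log(q_i\lambda_i)$. Then $\log G(\gamma)=|\gamma+\nu|^2-|\nu|^2$. Put
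\[
\mathcal{N}(M)=\mathrm{e}^{\nu}\prod_{\beta>0}(1-\mathrm{e}^{-\beta})\,\ch M .
\]
Split $M$ into generalized eigenspaces of the Casimir operator, and expand their characters in Verma characters, as in \cite[\S9.8]{K}. This shows that the part $\sum n_x\mathrm{e}^x$ of $\mathcal{N}(M)$ lying on any circle centered at $0$ equals $\mathcal{N}(M')$ for a direct summand $M'$.

Substitute $\mathrm{e}^x\mapsto\exp(s(x,\xi))$ with $\xi$ strictly dominant, and let $s\to0^+$. Since $M'$ is bounded, $\ch M'=O(s^{-2})$. There are six positive roots, so $\mathcal{N}(M')=O(s^4)$. Hence
\begin{equation}\label{eq:vanish}
\sum_xn_xf(x)=0\quad\text{for every polynomial $f$ of degree at most $3$.}
\end{equation}

The sum $\mathcal{N}(V)=\sum c_y\mathrm{e}^y$ is supported on a finite subset $Y$ of one circle. In type $G_2$ the weight lattice is $Q$. For $\xi\in Q$, the sum $\sum_{w\in\W}\mathrm{e}^{w\xi}$ is an integer combination of characters of finite-dimensional modules $L$. Taking $M=V\otimes L$, we see that the part of $\mathcal{N}(V)\sum_w\mathrm{e}^{w\xi}$ on any circle satisfies \eqref{eq:vanish}.

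Fix $x\in Y$, and let $\xi\in Q$ be such that $(\,\cdot\,,\xi)$ is injective on $\W Y$. For $y\in Y$ we have $|y+w\xi|=|x+\xi|$ if and only if $y=wx$. So $\sum_wc_{wx}f(w(x+\xi))=0$ whenever $\deg f\leq3$. Such $\xi$ are Zariski dense, so $\sum_wc_{wx}w^{-1}$ annihilates all polynomials of degree at most $3$.

Every irreducible representation of the dihedral group $\W$ of order $12$, except the sign representation, occurs in these degrees. Thus $c_{wx}=\operatorname{sgn}(w)c_x$, and $\mathcal{N}(V)$ is anti-invariant. In particular $s_i\nu-\nu\in Q$, so $\nu\in Q$. An anti-invariant element of $\Z[Q]$ is divisible by the Weyl denominator. Hence $\ch V$ is a finite sum and $V$ is integrable, a contradiction.
\end{proof}

\begin{mainthmi}
Let $V$ be an irreducible bounded weight module of $U_q(\g)$. If $V$ is not integrable, then $\g$ is of oscillator type. If $\g$ is of indefinite type, then $\dim V=1$.
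\end{mainthmi}
\begin{proof}
Suppose some $K_i$ has infinitely many eigenvalues, as it does when $V$ is not integrable. By Propositions \ref{prop:cubes}, \ref{prop:det} and \ref{prop:diagram}, $\g$ is of oscillator type or of type $G_2$. The first assertion now follows from Proposition \ref{prop:G2}.

Let $\g$ be indefinite. Then each $K_i$ has finitely many eigenvalues, so every $i$-line carries a finite-dimensional $U_i$-module. For $\gamma\in\supp V$, it follows that $K_i$ acts on $V_\gamma$ by $\pm q_i^{n_i}$ with $n_i\in\Z$, and that $\gamma-n_i\alpha_i\in\supp V$. Define $h_\gamma\in Q^*$ by $h_\gamma(\alpha_i)=d_in_i$. Then $s_ih_\gamma=h_{\gamma-n_i\alpha_i}$, so the $h_\gamma$ form a finite $\W$-stable set $X$.

The form $\Psi=\sum_{h\in X}h\otimes h$ on $Q$ is positive semidefinite and $\W$-invariant. Invariance gives $2\Psi(\alpha_i,\alpha_j)=a_{ij}\Psi(\alpha_i,\alpha_i)$. As the diagram is connected, $\Psi$ is a nonnegative multiple of $(\,\cdot\,,\cdot\,)$. The latter form is not positive semidefinite, so $\Psi=0$. Thus $K_i^2=1$ on $V$. This forces $E_i$ and $F_i$ to act by zero, and $\dim V=1$.
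\end{proof}

\section{Construction and classification of completely pointed modules}

\subsection{Oscillator modules}
Fix a row of \eqref{eq:table} and $\iota\in\F$ with $\iota^2=-1$. The quantized Weyl algebra $\mathcal{A}_N^p$ has generators $x_k,y_k,\omega_k^{\pm1}$ for $1\leq k\leq N$. Generators with different indices commute, and
\[
\omega_kx_k=px_k\omega_k,\quad \omega_ky_k=p^{-1}y_k\omega_k,\quad y_kx_k=\frac{\langle p\omega_k\rangle}{\langle p\rangle},\quad x_ky_k=\frac{\langle\omega_k\rangle}{\langle p\rangle}.
\]
It is a generalized Weyl algebra and a domain. Define $\pi$ on $E_i,F_i,K_i$ by the following table, whose last column is checked below.
\[
\begin{array}{c|cccc}
\bar\alpha_i&\pi(E_i)&\pi(F_i)&\pi(K_i)&\pi(\Omega_i)\\ \hline
\varepsilon_k-\varepsilon_l&x_ky_l&x_ly_k&\omega_k\omega_l^{-1}&p\omega_k\omega_l+(p\omega_k\omega_l)^{-1}\\[2pt]
2\varepsilon_k&x_k^2&-(p+p^{-1})^{-2}y_k^2&p\omega_k^2&p+p^{-1}\\[2pt]
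\varepsilon_k&x_k&-\iota\frac{q+q^{-1}}{q-q^{-1}}y_k&\iota q\omega_k&0
\end{array}
\]
For $\bar\alpha_0=-2\varepsilon_1$ or $-\varepsilon_1$, use the line for $-\bar\alpha_0$, with $E$ and $F$ exchanged and $K$ inverted. The next lemma is known in characteristic zero (\cite{Ha,KO,Li}). We include a proof for our conventions and field.

\begin{lemma}
These formulas define a homomorphism $\pi\colon U\to\mathcal{A}_N^p$.
\end{lemma}
\begin{proof}
The conjugation relations for the $K_i$ follow from $q^{(\beta,\gamma)}=p^{\bar\beta\cdot\bar\gamma}$. In the three lines of the table, the images of $\tau_i$ are
\[
-\langle p\omega_k\rangle\langle\omega_l\rangle,\qquad\langle p\omega_k\rangle\langle p^2\omega_k\rangle,\qquad\iota\langle p\omega_k\rangle,
\]
and the images of $-\langle q_i\rangle^2E_iF_i$ are
\[
-\langle\omega_k\rangle\langle p\omega_l\rangle,\qquad\langle p^{-1}\omega_k\rangle\langle\omega_k\rangle,\qquad\iota\langle\omega_k\rangle.
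\]
Expanding, we see that both expressions in \eqref{eq:casimir} map to the last column. This is the relation for $[E_i,F_i]$. For $i\neq j$ we have $\ell_k(\alpha_i)\ell_k(\alpha_j)\leq0$ for all $k$, so $\pi(E_j)$ and $\pi(F_i)$ commute.

As $\mathcal{A}_N^p$ is a domain, we may check the Serre relation for $E_j,E_i$ after multiplying on the left by $\pi(F_i)$. By \eqref{eq:P}, it suffices that each monomial $z$ of $\pi(\tau_i)$ satisfies $z\pi(E_j)=q_j^r\pi(E_j)z$ with $r\in\{a_{ji},a_{ji}+2,\dots,-a_{ji}\}$. For $z=\pi(K_i)^{\pm1}$ we have $r=\pm a_{ji}$. The same holds for $z=(\omega_k\omega_l)^{\pm1}$, except in type $A_1^{(1)}$, where $r=0$ and $a_{ji}=-2$. A constant $z$ occurs only when $\bar\alpha_i=\pm2\varepsilon_k$, and then $a_{ji}$ is even. The Serre relations for the $F_i$ follow by applying the anti-automorphism that fixes $\omega_k$ and exchanges $x_k$ with $y_k$.
\end{proof}

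For $\eta\in\{\pm1\}^I$, let $\pi_\eta$ be the homomorphism obtained by multiplying $\pi(E_i)$ and $\pi(K_i)$ by $\eta_i$.

Let $\mu\in(\F^\times)^N$. If $\mu_k\notin\pm p^\Z$, put $B_k=\Z$. If $\mu_k=\pm p^r$, let $B_k$ be whichever of the half-lines $\{m\geq-r\}$ and $\{m<-r\}$ contains $0$. Let $W(\mu)$ be the irreducible $\mathcal{A}_N^p$-module with basis $w_m$, for $m\in\prod_kB_k$, and action
\[
\omega_kw_m=\mu_kp^{m_k}w_m,\qquad x_kw_m=w_{m+\varepsilon_k},\qquad y_kw_m=\frac{\langle\mu_kp^{m_k}\rangle}{\langle p\rangle}w_{m-\varepsilon_k}.
\]
Here $w_m=0$ if $m\notin\prod_kB_k$. Define the weight module
\[
V(\mu,\eta)=\bigoplus_{\gamma\in Q}\F\,w_{\bar\gamma}\otimes\mathrm{e}^\gamma\subseteq W(\mu)\otimes\F[Q],
\]
on which $a\in U_\beta$ acts by $\pi_\eta(a)\otimes\mathrm{e}^\beta$. In finite type it is a direct summand of $\pi_\eta^*W(\mu)$, and in affine type it is a loop module of such a summand. Its support is
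\[
S=\{\gamma\in Q\mid\ell_k(\gamma)\in B_k\text{ for all }k\}.
\]
Let $t_i^{\mu,\eta}\in R$ be obtained from $\pi_\eta(\tau_i)$ by substituting $\omega_k=\mu_kp^{\ell_k}$. By the table and \eqref{eq:square}, this family is a solution of degree one. Since $x_k$ and $y_k$ act nontrivially between neighboring basis vectors, for $\gamma\in S$ we have
\begin{equation}\label{eq:edges}
\gamma+\alpha_i\in S\iff t_i^{\mu,\eta}(\gamma)\neq0,\qquad \gamma-\alpha_i\in S\iff t_i^{\mu,\eta}(\gamma-\alpha_i)\neq0.
\end{equation}

\begin{lemma}\label{lem:connected}
Let each $B_k$ be $\Z$ or an arbitrary half-line, and define $S$ as above. If $\bar\gamma$ is not constant on $S$, then any two points of $S$ are joined by a path in $S$ with steps $\pm\alpha_i$.
\end{lemma}
\begin{proof}
In the coordinates $\gamma=\sum m_i\alpha_i$, each half-line $B_k$ imposes one inequality $am_i-bm_j\leq c$ with $a,b\geq0$. So $S$ is closed under coordinatewise minimum. It therefore suffices to prove the following: if $\gamma\neq\gamma'$ lie in $S$ and $m_i\leq m_i'$ for all $i$, then $\gamma+\alpha_i\in S$ for some $i$ in $J=\{i\mid m_i<m_i'\}$.

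Suppose not. For each $i\in J$, the point $\gamma+\alpha_i$ violates an inequality $am_i-bm_j\leq c$. As $\gamma'$ satisfies it, we have $b>0$ and $j\in J$. Draw an arrow $i\to j$. These arrows contain an oriented cycle.

Each index $k$ gives at most one arrow, which joins the two nodes where $\ell_k$ is nonzero. By \eqref{eq:table}, the type must be $A_n^{(1)}$, and all $N$ inequalities point the same way around the diagram. Here $a=b=1$, so they are all equalities at $\gamma$. Their left sides sum to zero, so they are equalities on all of $S$. Then $\bar\gamma$ is constant on $S$, a contradiction.
\end{proof}

\begin{mainthmiia}
The module $V(\mu,\eta)$ is completely pointed, and it is irreducible provided some $E_i$ acts nontrivially. It is integrable if and only if the type is $A_n$ or $A_n^{(1)}$ and the $\mu_k$ all lie in $\pm q^{\Z_{\geq0}}$ or all lie in $\pm q^{\Z_{<0}}$. If no $\mu_k$ lies in $\pm p^{\Z}$, it is torsion free.
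\end{mainthmiia}
\begin{proof}
The multiplicities are at most one by construction. Irreducibility follows from Lemma \ref{lem:connected} and \eqref{eq:edges}.

The stated condition for integrability says that the type is $A_n$ or $A_n^{(1)}$ and that the $B_k$ are half-lines pointing the same way. Then every $i$-line meets $S$ in a finite set. In all other cases, \eqref{eq:table} shows that $S+\alpha_j\subseteq S$ or $S-\alpha_j\subseteq S$ for some $j$. Then $E_j$ or $F_j$ is injective, by \eqref{eq:edges}.

If no $\mu_k$ lies in $\pm p^\Z$, for instance if $\mu_k^2=p$ for all $k$, then $S=Q$ and all $E_i,F_i$ are injective.
\end{proof}

\subsection{Completeness of the list}
The next proposition is the analogue, in our setting, of the list of solutions given for affine types over $\mathbb{C}$ in \cite[Section 4]{Li}.

\begin{proposition}\label{prop:degreeone}
If $(t_i)$ is a solution of degree one, then $\g$ is of oscillator type, and $t_i=t_i^{\mu,\eta}$ for all $i$, for some row of \eqref{eq:table} and some $\mu,\eta$. The two solutions have the same $\lambda$.
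\end{proposition}
\begin{proof}
We have $t_i=u_i+u_i^{-1}-b_i$ with $b_i\in R_i$. So the $i$-heights of $t_i$ are $\pm2d_i$ and possibly $0$.

Suppose the type is $G_2$, or that it is $B_2$ and $H$ is the union of the two sets. In type $G_2$, the orbit of a fundamental coweight consists of the six coroots of one length. In either case $|H_i|\geq6$ for some $i$. The Newton polygon of $t_i$ then has at least six edges, and the $i$-height is constant on none of them. Its vertices thus have at least four different $i$-heights, which is impossible. By Proposition \ref{prop:diagram}, $H=\{\pm\ell_1,\dots,\pm\ell_N\}$ for one row of \eqref{eq:table}.

Write $t_i^\mu$ for $t_i^{\mu,\eta}$ with all $\eta_i=1$. We find $\mu$ such that $t_i\sim t_i^\mu$ for all $i$. By Lemma \ref{lem:factors}(3), it suffices to match each $\ell_k$-part at one node $i$ with $\ell_k(\alpha_i)\neq0$.

\emph{Case i: the type is not $A_1$, $A_1^{(1)}$ or $A_2^{(2)}$.} The $\ell_k$ are pairwise independent, and for each $k$ there is a node $i$ with $\bar\alpha_i=\pm(\varepsilon_k-\varepsilon_l)$. Then $t_i\sim f(q^{\ell_k})g(q^{\ell_l})$, where $f$ and $g$ are polynomials with at least two terms. No terms cancel in this product. Since there are at most three $i$-heights, $f$ and $g$ are binomials with the same gap between their exponents, and this gap is $2d_i$. As $q_i=p$, the $\ell_k$-part of $t_i$ is $p^{2\ell_k}-c$ with $c\in\F^\times$. That of $t_i^\mu$ is $\langle\mu_kp^{\ell_k}\rangle$ or $\langle p\mu_kp^{\ell_k}\rangle$. We match them by taking for $\mu_k$ a suitable square root.

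\emph{Case ii: type $A_1$ or $A_1^{(1)}$.} Here $H=\{\pm\ell_1\}$, so the exponents of $t_1$ are collinear and $b_1$ is a scalar. Choose $\mu$ with $\mu_1/\mu_2=\lambda_1$ and $q\mu_1\mu_2+(q\mu_1\mu_2)^{-1}=b_1$. Then $t_1=t_1^\mu$.

\emph{Case iii: type $A_2^{(2)}$.} Again $b_1$ is a scalar. In \eqref{eq:div} we have $g_0=g_1^{-2}$, so $D_0=(g_1^{-1}+g_1^{-2})D_1$. With $v=q^{-3}u_1$, this gives
\[
t_0\sim\sigma_1^{-1}(t_1)\,\sigma_1^{-2}(t_1)=v^2+v^{-2}-b_1(q+q^{-1})(v+v^{-1})+q^2+q^{-2}+b_1^2.
\]
Since $t_0$ has at most three $0$-heights, $b_1=0$. Then $t_1=t_1^\mu$ for $\iota q\mu_1=\lambda_1$.

In all cases $t_i\sim t_i^\mu$. Let $\lambda^\mu$ be the parameter of the solution $(t_i^\mu)$. Comparing the terms of greatest $i$-height shows that the unit $t_i/t_i^\mu$ is the scalar $\lambda_i/\lambda_i^\mu$. Comparing those of least $i$-height shows that it is $\lambda_i^\mu/\lambda_i$. So it is a sign $\eta_i$, and the result follows.
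\end{proof}

The next lemma uses the reduction of words in the cyclic subalgebra from \cite[Section 3]{FHW}.

\begin{lemma}\label{lem:unique}
Let $V$ and $V'$ be irreducible completely pointed modules with the same $\lambda$, and with $0\in\supp V'\subseteq\supp V$. Suppose that each $\tau_i$ acts by the same scalar on $V_\gamma$ and $V'_\gamma$, for all $\gamma\in\supp V'$. Then $V\cong V'$.
\end{lemma}
\begin{proof}
Let $C$ be the degree zero subalgebra of $U$. Then $V$ is the unique irreducible graded quotient of $U\otimes_CV_0$, and likewise for $V'$. So it suffices to show that each word $a=F_{i_1}\cdots F_{i_l}E_{j_1}\cdots E_{j_l}$ of degree zero acts by the same scalar on $V_0$ and $V_0'$. We use induction on $l$.

Let $k$ be least with $j_k=i_l$, and move $F_{i_l}$ next to $E_{j_k}$. Let $a'$ be the word with these two letters deleted, and let $\beta=\alpha_{j_{k+1}}+\dots+\alpha_{j_l}$. On each of $V_0$ and $V_0'$, the word $a$ acts as a scalar multiple of $a'$. If $\beta\in\supp V'$, the two scalars agree by hypothesis. Otherwise $a'$ kills $V_0'$. By induction it also kills $V_0$, and so $a$ kills both.
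\end{proof}

\begin{mainthmiib}
Let $V$ be a non-integrable irreducible completely pointed $U_q(\g)$-module. Then $\g$ is of oscillator type and, up to a shift of grading, $V\cong V(\mu,\eta)$ for some $\mu,\eta$. Moreover, there is a constant $c(\g)$ such that the same holds for integrable $V$ whenever some $K_i$ has more than $c(\g)$ eigenvalues on $V$.
\end{mainthmiib}
\begin{proof}
Put $r=\max(r_0(\g,1),\,6\cdot3^{|I|})$ and $c(\g)=c(\g,1,r)$. Under either hypothesis, $V$ has a regular cube of radius $r$. Shift the grading so that its center is $0$. By Propositions \ref{prop:det} and \ref{prop:degreeone}, $\g$ is of oscillator type. Moreover, there is a module $V'=V(\mu,\eta)$ with the same $\lambda$ as $V$, such that $\tau_i$ acts on $V_\gamma$ by $t_i^{\mu,\eta}(\gamma)$ for all $\gamma$ in the cube.

By regularity and \eqref{eq:edges}, the cube lies in $S=\supp V'$. In particular $V'$ is irreducible. Let $\Gamma$ be the set of $\gamma\in S\cap\supp V$ such that each $\tau_i$ acts by the same scalar on $V_\gamma$ and $V'_\gamma$. It contains the cube. By Lemma \ref{lem:unique}, it suffices to prove that $\Gamma=S$.

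\emph{Step 1: if a $j$-line has five consecutive points in $\Gamma$, then its whole intersection $\mathcal{L}$ with $S$ lies in $\Gamma$.}
The set $\mathcal{L}$ is a segment. At a point $\gamma\in\Gamma\cap\mathcal{L}$, the element $\Omega_j$ has the same eigenvalue in $V$ and $V'$. By \eqref{eq:casimir}, so do $F_jE_j$ and $E_jF_j$. Hence, if $\gamma\pm\alpha_j\in\mathcal{L}$, then $E_j$ and $F_j$ are bijections between $V_\gamma$ and $V_{\gamma\pm\alpha_j}$. The eigenvalues of $\Omega_j$ therefore agree at $\gamma\pm\alpha_j$ too.

Continuing in this way, we find that $\mathcal{L}\subseteq\supp V$, that the eigenvalues of $\tau_j$ agree on $\mathcal{L}$, and that Lemma \ref{lem:recurrence} applies along $\mathcal{L}$ to both modules. For $i\neq j$, the two sequences of eigenvalues of $\tau_i$ satisfy the same recurrence. Its order is $1-a_{ji}\leq5$ and its extreme coefficients are nonzero. So the two sequences coincide.

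For $\gamma\in S$, let $\rho_k(\gamma)$ be the distance from $\ell_k(\gamma)$ to the end of $B_k$, with $\rho_k=\infty$ if $B_k=\Z$. Then $\rho_k(0)\geq r$ for all $k$. Put $S^\circ=\{\gamma\in S\mid\rho_k(\gamma)\geq6\text{ for all }k\}$.

\emph{Step 2: $S^\circ\subseteq\Gamma$.}
Since $\sum_i|\ell_k(\alpha_i)|\leq3$, the cube of radius $2$ about any point of $S^\circ$ lies in $S$. Suppose $\gamma$ and $\gamma\pm\alpha_j$ are in $S^\circ$, and that this cube about $\gamma$ lies in $\Gamma$. By Step 1, so does the one about $\gamma\pm\alpha_j$. The set $S^\circ$ contains $0$ and $\alpha_1$, so it is connected, by Lemma \ref{lem:connected} applied to shortened half-lines. The claim follows.

\emph{Step 3: $\Gamma=S$.}
Suppose $\gamma\in S\setminus\Gamma$. By Step 1, any five consecutive points of $S$ on a $j$-line through $\gamma$ include a point outside $\Gamma$. We may replace $\gamma$ by that point.

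First we arrange that $\rho_k(\gamma)\geq r$ for some $k$. This is automatic if some $B_k=\Z$. It is also automatic if $V'$ is integrable, because $\sum_k\rho_k$ is then constant on $S$. Otherwise $S$ is stable under adding $\alpha_j$ or $-\alpha_j$ for some $j$, and we move far along that ray.

Now suppose $\rho_k(\gamma)\geq3m$ for all $k$ in a nonempty proper interval $\Xi\subset\{1,\dots,N\}$, where $m\geq6$. Choose $k\in\Xi$ and $l=k\pm1\notin\Xi$, and a node $j$ with $\bar\alpha_j=\pm(\varepsilon_k-\varepsilon_l)$. Move between $m$ and $m+4$ steps along the $j$-line, in a direction in which $\rho_l$ does not decrease. These five points lie in $S$, so we can stay outside $\Gamma$. At the new point, the distances with indices in $\Xi\cup\{l\}$ are all at least $m$.

Since $r\geq6\cdot3^{N-1}$, after $N-1$ such moves we reach a point of $S^\circ\setminus\Gamma$. This contradicts Step 2.
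\end{proof}

Moving the origin of the grading to $\gamma\in S$ replaces $\mu_k$ by $\mu_kp^{\ell_k(\gamma)}$. The remaining coincidences are as follows.

\begin{corollary}\label{cor:iso}
Two non-integrable modules $V(\mu,\eta)$ and $V(\mu',\eta')$ are isomorphic if and only if they come from the same row of \eqref{eq:table}, have the same $\lambda$, and satisfy one of the following:
\begin{enumerate}
\item $\mu_k'=\pm\mu_k$ for each $k$;
\item the type is $A_1$ or $A_1^{(1)}$, and $\mu_1'=\pm(q\mu_2)^{-1}$, $\mu_2'=\pm(q\mu_1)^{-1}$.
\end{enumerate}
All signs are independent.
\end{corollary}
\begin{proof}
The supports contain arbitrarily large cubes, by Proposition \ref{prop:cubes}. So an isomorphism forces $t_i^{\mu,\eta}=t_i^{\mu',\eta'}$ for all $i$. Conversely, these equalities give equal $\lambda$, and equal supports by \eqref{eq:edges} and Lemma \ref{lem:connected}. They therefore give an isomorphism, by Lemma \ref{lem:unique}.

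The equalities hold if and only if $\lambda=\lambda'$ and $t_i^{\mu,\eta}\sim t_i^{\mu',\eta'}$ for all $i$. The set $H$ determines the row. Outside types $A_1$ and $A_1^{(1)}$, the $\ell_k$-parts agree exactly when $\mu_k'=\pm\mu_k$. In those two types, $t_1^{\mu,\eta}$ is, up to a unit, the quadratic polynomial in $q^{2\ell_1}$ with roots $(q\mu_1)^{-2}$ and $\mu_2^2$. In type $A_1^{(1)}$ it determines $t_0^{\mu,\eta}$ up to a unit, by Lemma \ref{lem:factors}(3). The two ways of matching the roots are (1) and (2).
\end{proof}

\emph{Example:} Let $\g=\mathfrak{so}_{2n+1}$ with $n\geq3$. All $E_i$ kill $V(\mu,\eta)_0$ if and only if $\mu_k=\pm p^{-1}$ for every $k$. So an irreducible highest weight module is infinite-dimensional and completely pointed if and only if its highest weight is $\lambda=(\pm1,\dots,\pm1,\pm\iota q^{-1})$. By \cite{BBL}, the Lie algebra $\mathfrak{so}_{2n+1}$ itself has no such modules.

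We end with the ungraded setting of \cite{Li}, in which only the $K_i$ are used to separate weights.

\begin{corollary}\label{cor:ungraded}
Let $M$ be a non-integrable simple $U$-module, with no grading assumed. Suppose that $M$ is the sum of the joint eigenspaces of the $K_i$, and that these have dimension at most one. Then $\g$ is of oscillator type. If $\g$ is affine, then for some $\mu$, $\eta$ and $z\in\F^\times$, the module $M$ is isomorphic to the span of the vectors $w_{\bar\gamma}$, $\gamma\in Q$, in $W(\mu)$. Here $U$ acts through $\pi_\eta$ composed with the automorphism $E_0\mapsto zE_0$, $F_0\mapsto z^{-1}F_0$.
\end{corollary}
\begin{proof}
Fix a joint eigenvalue $\lambda$. Let $\widehat M_\gamma$ be a copy of the subspace of $M$ on which each $K_i$ acts by $\lambda_iq^{(\alpha_i,\gamma)}$. Then $\widehat M=\bigoplus_\gamma\widehat M_\gamma$ is a non-integrable completely pointed weight module. By Lemma \ref{lem:lines}(3) and Theorem II B, $\g$ is of oscillator type and, for a suitable $\lambda$, the module $\widehat M$ has an irreducible subquotient $V(\mu,\eta)$.

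Let $\g$ be affine. The radical of the form on $Q$ and the kernel of $\gamma\mapsto\bar\gamma$ both equal $\Z\delta$, where $\alpha_0$ has coefficient $1$ in $\delta$. Since $\Z\delta\subseteq\supp V(\mu,\eta)$, the spaces $\widehat M_{m\delta}$ all generate the same submodule. Since $M$ is simple, every nonzero submodule of $\widehat M$ contains one of these spaces, and together they generate $\widehat M$. So $\widehat M$ is irreducible, and $\widehat M\cong V(\mu,\eta)$.

The identifications $\widehat M_\gamma\to\widehat M_{\gamma+\delta}$ define a $U$-linear bijection $\phi$ of degree $\delta$, and $M=\widehat M/(\phi-1)\widehat M$. By irreducibility, $\phi=z^{-1}(1\otimes\mathrm{e}^\delta)$ for some $z\in\F^\times$. The map $w_{\bar\gamma}\otimes\mathrm{e}^\gamma\mapsto z^{m_0}w_{\bar\gamma}$, where $\gamma=\sum m_i\alpha_i$, induces the required isomorphism.
\end{proof}

\end{document}
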